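\documentclass[oneside]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Hypo}{Hypothesis}[section]

\title[Scaling limits of generalized reinforced walks]{Scaling limits of generalized reinforced random walks on integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized reinforced random walk leaves a site of $\Z$ to the right with probability $f(\alpha)$, where $\alpha$ is the proportion of earlier departures from this site that went to the right. Starting from balanced urns, we find its scaling limit for every smooth left-right symmetric $f$ with non-degenerate fixed points. When $1/2$ is the only fixed point, there is a phase transition in $a=f'(1/2)$. For $a<1/2$ the walk is diffusive and converges to a continuous process. For $a>1/2$ it is of order $n^{(2-2a)/(3-2a)}$, its paths are not tight, and its limit is obtained by flooding a Brownian landscape. A local limit theorem holds in both phases and at the critical point. When $f$ has several fixed points, the walk obeys Sinai's law.
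\end{abstract}

\maketitle

\noindent\textbf{A.M.S. classification:} 60K35, 60F17, 60J55.

\section{Introduction}

Let $f:[0,1]\to(0,1)$ and $l>0$. Let $(X_n,n\ge0)$ be the nearest neighbor walk on $\Z$ that starts from $0$ and moves as follows. If it has previously left its current site $r$ times to the right and $r'$ times to the left, it jumps to the right with probability
$$f\Big(\frac{l+r}{2l+r+r'}\Big).$$
The linear rule $f(\alpha)=\alpha$ gives a random walk in a symmetric i.i.d.\ environment, which is of order $(\log n)^2$ by Sinai's theorem \cite{Si}. The constant rule $f=1/2$ gives the simple random walk. For a general $f$, the departures from a site form a nonlinear urn \cite{HLS}, and there is no underlying Markov chain.

Bena\"im asked how these walks behave. Raimond and Schapira \cite{RS} gave criteria for recurrence and transience, mainly when $f\ge1/2$, or when $f$ has a unique fixed point and $f'(1/2)=0$ if this point is $1/2$. We address the next question: where is the walk at time $n$? We answer it for reinforcement rules that favor neither direction, that is, when $f(1-\alpha)=1-f(\alpha)$, and whose fixed points are non-degenerate. With $a=f'(1/2)$, there are four regimes:
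\begin{itemize}
\item one fixed point and $a<1/2$: the scale is $\sqrt n$, and the path converges to a continuous process;
\item one fixed point and $a=1/2$: the scale is $\sqrt{n/\log n}$;
\item one fixed point and $1/2<a<1$: the scale is $n^{(2-2a)/(3-2a)}$;
\item several fixed points: the scale is $(\log n)^2$, and the limit is that of Sinai's walk.
\end{itemize}
Every exponent in $(0,1/2)$ thus occurs. In the two middle regimes the urns build a Brownian landscape, which the local time fills like water poured at the origin. The walk is spread over the lake whose level is currently rising. Given the landscape, its positions at distinct macroscopic times are asymptotically independent.

We know of no earlier limit law for the nonlinear walks of \cite{RS}. The closest work concerns reinforcement of unoriented edges by a weight function. T\'oth \cite{T96,T97} proved Ray--Knight theorems for the local times of such walks, and deduced limit laws at independent geometric times. We use his method, and the idea of T\'oth and Werner \cite{TW} of recovering a path from the areas under its local time profiles. Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP} recently derived functional limit theorems from joint Ray--Knight theorems, provided that neighboring profiles can merge. Their main application is the polynomially self-repelling walk, whose limit was also constructed by Yu \cite{Yu}. Our diffusive limit is of the same type, and covers self-attraction as well. For $a\ge1/2$, however, the limiting profiles are parallel where they are positive, and no functional limit exists. A similar lack of tightness was found by Mar\^ech\'e and Mountford \cite{MM} for a walk whose limiting profiles are deterministic.

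The main difficulty is therefore to pass from time averages to a fixed time without continuity of the paths. We do it with a Fourier estimate, which shows that the urns of any short macroscopic interval already randomize the clock of the walk. This also gives a local limit theorem. A passage to fixed times through local limit estimates for inverse local times was carried out, for another walk, by Mountford, Pimentel and Valle \cite{MPV}.

Section 2 contains the notation and the statements. The estimates on a single urn are in section 3, and the convergence of local times is in section 4. Section 5 gives the Fourier estimate and the local limit theorem. Sections 6, 7 and 8 treat the diffusive, subdiffusive and Sinai regimes. We end with two examples.

\section{Notation}

\subsection{The urns}
Set $g(u)=2f((1+u)/2)-1$. An urn process is a sequence $(S_k,k\ge0)$ with $S_0=0$ and increments $\pm1$, called draws, such that
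$$\E[S_{k+1}-S_k\mid S_0,\dots,S_k]=g(u_k),\qquad u_k=\frac{S_k}{k+2l}.$$
Then $N_k=S_k-\sum_{j<k}g(u_j)$ is a martingale. We attach independent copies $S^x$ to the sites, and the $k$-th departure of the walk from $x$ is the $k$-th draw of $S^x$.

Let $F_x^+(z)$ be the number of draws $+1$ at $x$ before the $z$-th draw $-1$, with $F_x^+(0)=0$. Define $F_x^-(z)$ by exchanging the signs.

\subsection{Hypothesis on $f$}
The following is assumed throughout.
\begin{Hypo}
The function $f:[0,1]\to(0,1)$ is $C^3$ and satisfies $f(1-\alpha)=1-f(\alpha)$. At each fixed point $p$, $f'(p)\neq1$.
\end{Hypo}
Thus $g$ is odd, and all the $F_x^\pm(z)$ have the law of one variable $F(z)$. A fixed point is stable if $f'(p)<1$, and unstable otherwise.

Suppose that $1/2$ is the only fixed point. Then $a=f'(1/2)<1$, and we set
$$d=\min(2a,1),\qquad \gamma=\max\Big(1,\frac1{2-2a}\Big).$$
For $a>1/2$, the limit $\varsigma^2=\lim k^{-2a}\E[S_k^2]$ exists in $(0,\infty)$, by Lemma \ref{mom} below. The spatial scale will be
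$$R=R_n=\begin{cases}\sqrt{(1-2a)n}&\text{if }a<1/2,\\ \sqrt{2n/\log n}&\text{if }a=1/2,\\ (\gamma/\varsigma)^{2/(3-2a)}\,n^{(2-2a)/(3-2a)}&\text{if }a>1/2,\end{cases}$$
and the scale of local times will be $H=n/(2R)$.

The letters $c,C$ denote positive constants, which may depend on any parameter held fixed. A quantity is negligible if it decays faster than every power of the large parameter.

\subsection{The limiting objects}
The \emph{noise} is a white noise $W$ on $\R\times\R_+$ if $a<1/2$, and a two-sided standard Brownian motion $B$ if $a\ge1/2$.

For $\xi\in\R$ and $h\ge0$ we define a continuous function $\Lambda_{\xi,h}\ge0$ on $\R$. For each direction $e=\pm1$, the process $\Lambda_t=\Lambda_{\xi,h}(\xi+et)$ starts from $h^{1/\gamma}$ and solves $d\Lambda_t=\delta_t\,dt+dM_t$. While $\xi+et$ is between $\xi$ and $0$, we take $\delta_t=2-d$. Elsewhere $\delta_t=d$, and the process is absorbed at $0$. The martingale part is
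\begin{equation}\label{sde}
dM_t=\begin{cases}2e\sqrt{1-2a}\int_0^{\Lambda_t}(\Lambda_t/u)^a\,W(\xi+e\,dt,du)&\text{if }a<1/2,\\ -2\sqrt{\Lambda_t}\;d_tB(\xi+et)&\text{if }a\ge1/2.\end{cases}
\end{equation}
In both cases $d\langle M\rangle_t=4\Lambda_t\,dt$, so $\Lambda$ is a concatenation of squared Bessel processes. For $a<1/2$ and $z\le z'$,
$$\int_0^\infty\big((z'/u)^a1_{\{u<z'\}}-(z/u)^a1_{\{u<z\}}\big)^2du=\frac{z+z'-2z^{1-a}z'^{\,a}}{1-2a}\le C(z'-z).$$
The Yamada--Watanabe argument (see \cite{DL} for white noise) therefore gives pathwise uniqueness in both cases, and $\Lambda_{\xi,h}$ is a function of the noise. Set
$$A_{\xi,h}=\int_\R\Lambda_{\xi,h}(y)^\gamma\,dy.$$
By scaling, $A_{r\xi,r^\gamma h}$ has the law of $r^{1+\gamma}A_{\xi,h}$.

For $a\ge1/2$ these objects are explicit. A \emph{lake} of level $\lambda$ is a connected component $\kL$ of $\{B<\lambda\}$. Its \emph{profile} is the depth of the water when water poured at the origin has just filled $\kL$. Precisely, if $\kL$ contains a point $\xi\ge0$, the depth at $y$ is
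$$\lambda-B(y)\quad\text{for }y\ge\xi,\qquad \max\Big(\lambda,\max_{[y\vee0,\,\xi]}B\Big)-B(y)\quad\text{for }y\le\xi,$$
up to the first zero to the right of $\xi$ and the first zero to the left of $0$. It vanishes beyond these points. The definition for $\xi\le0$ is symmetric, and the result does not depend on the choice of $\xi\in\kL$. By Skorokhod's reflection lemma and It\^o's formula, this profile is $\sqrt{\Lambda_{\xi,h}}$ with $h=(\lambda-B(\xi))^{1/(1-a)}$.

The \emph{volume} of the lake is the integral of its profile raised to the power $1/(1-a)$, namely $A_{\xi,h}$. We will see that for each $t>0$ there is a.s.\ exactly one lake $\kL_t$ of volume $t$. Denote its level by $\lambda_t$, and let $\pi_t$ be the probability measure
$$\pi_t(dy)\ \propto\ (\lambda_t-B(y))^{a/(1-a)}\,1_{\kL_t}(y)\,dy.$$

Finally, a point $y$ is a $t$-minimum of $B$ if it minimizes $B$ on an interval at both ends of which $B\ge B(y)+t$. The $t$-maxima are defined in the same way, and they alternate with the $t$-minima \cite{NP}. Of the two $t$-extrema that surround the origin, one is a minimum, which we call $\beta_t$. The law of $\beta_1$ is the limit law of Sinai's walk, computed in \cite{Ke}.

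\subsection{Statement of the main results}
In the first three theorems, $1/2$ is the only fixed point of $f$.

\begin{theo}\label{thdiff}
Assume $a<1/2$. There is an a.s.\ unique continuous process $\kX$ such that, for every $(\xi,h)$, $\kX(A_{\xi,h})=\xi$ a.s. The process $(X_{\lfloor nt\rfloor}/R_n,t\ge0)$ converges in law to $\kX$ for the locally uniform topology.
\end{theo}

\begin{theo}\label{thsub}
Assume $1/2\le a<1$. For $0<t_1<\dots<t_p$, the vector $(X_{\lfloor nt_i\rfloor}/R_n)_{i\le p}$ converges in law to $\E[\pi_{t_1}\otimes\dots\otimes\pi_{t_p}]$. The rescaled paths are not tight in the Skorokhod space.
\end{theo}

\begin{theo}\label{thloc}
For every $a<1$ there is a probability density $\varphi_a$ such that
$$\sum_{x\equiv n\ (\mathrm{mod}\ 2)}\Big|\pp[X_n=x]-\int_{(x-1)/R_n}^{(x+1)/R_n}\varphi_a\Big|\longrightarrow0.$$
For bounded measurable $\psi$,
$$\int\psi\,\varphi_a=\frac\gamma{1+\gamma}\int_\R\E\Big[A_{y,1}^{-1}\,\psi\big(y\,A_{y,1}^{-1/(1+\gamma)}\big)\Big]dy.$$
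\end{theo}

\begin{theo}\label{thsinai}
Assume that $f$ has several fixed points. Let $u_\infty=\lim u_k$ and $\omega=\log\frac{1+u_\infty}{1-u_\infty}$. Then $s^2=\E[\omega^2]$ is positive, and the finite-dimensional laws of $\big(s^2X_{\lfloor n^t\rfloor}/(\log n)^2,\,t>0\big)$ converge to those of $(\beta_t,t>0)$.
\end{theo}

\section{Preliminaries on urns}

In the first two subsections, $1/2$ is the only fixed point. Note that $g(u)=au+O(|u|^3)$ and $g'(u)=a+O(u^2)$. We write $\sigma_k^2=\E[S_k^2]$.

\subsection{Moments}

\begin{lem}\label{mom}
The variance $\sigma_k^2$ is equivalent to $k/(1-2a)$ if $a<1/2$, to $k\log k$ if $a=1/2$, and to $\varsigma^2k^{2a}$, with $\varsigma>0$, if $a>1/2$. For all $q$, $\|S_k\|_q\le C_q\sigma_k$. If $j,k\to\infty$ with $j\asymp k$, then
$$\E[S_jS_k]\sim\sigma_j\sigma_k\quad(a\ge1/2),\qquad \E[N_jS_k]\sim\int_0^{j\wedge k}(k/t)^a\,dt\quad(a<1/2).$$
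\end{lem}

\begin{proof}
For even $q$,
\begin{equation}\label{rec}
\E[S_{k+1}^q]=\E[S_k^q]+q\,\E[S_k^{q-1}g(u_k)]+O(1+\E[S_k^{q-2}]),
\end{equation}
and the last term is exactly $1$ when $q=2$. Since $0$ is the only fixed point of $g$, there is $\bar a\in(1/2,1)$ with $ug(u)\le\bar au^2$ on $[-1,1]$. Induction on $q$ gives $\E[S_k^q]\le C_qk^{q\bar a}$. Hence, with $\eta=(1-\bar a)/2$, the probability that $|u_k|>k^{-\eta}$ is negligible.

Up to a negligible error, the middle term of \eqref{rec} is therefore $(qa/k+O(k^{-1-2\eta}))\E[S_k^q]$. Solving this linear recursion for $q=2$ gives the three equivalents. For larger $q$ it gives, by induction,
$$\E[S_k^q]\le Ck^{qa}\sum_{j\le k}j^{-qa}\sigma_j^{q-2}\le C\sigma_k^q.$$

It follows that $\|g(u_k)-aS_k/k\|_2=o(\sigma_k/k)$. For $k\ge j$ we get
$$\E[S_jS_{k+1}]=(1+a/k)\E[S_jS_k]+o(\sigma_j\sigma_k/k).$$
Thus $\E[S_jS_k]\sim(k/j)^a\sigma_j^2$, which is equivalent to $\sigma_j\sigma_k$ when $a\ge1/2$. When $a<1/2$, we have in the same way, uniformly in $j$,
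$$\E[N_jS_{k+1}]=(1+a/k)\E[N_jS_k]+1_{\{k<j\}}+o(1).$$
This gives the last formula.
\end{proof}

\begin{lem}\label{step}
Let $D=F(z)-z$. As $z\to\infty$, $\|D-S_{2z}\|_q=o(\sigma_z)$ for all $q$, and
$$\E[D]=(a+o(1))\,\sigma_{2z}^2/(2z).$$
\end{lem}

\begin{proof}
Write $\sigma=\sigma_{2z}$. The $z$-th draw $-1$ occurs at time $\tau=2z+D$, and $D=S_\tau$. For $j\ge1$,
$$\{D\ge j\}=\{S_{2z+j-1}>j\},\qquad\{D\le-j\}=\{S_{2z-j}\le-j\}\quad(j\le z).$$
So Lemma \ref{mom} gives $\|D\|_q\le C_q\sigma$.

Fix a small $\eps>0$. Outside an event of negligible probability, we have $|D|\le z^\eps\sigma$ and, for all $k\in[z,3z]$,
$$|S_k|\le z^\eps\sigma,\qquad |N_k-N_{2z}|\le z^\eps|k-2z|^{1/2}.$$
For $k$ between $2z$ and $\tau$, this implies
$$|S_k-S_{2z}|\le Cz^{2\eps}(\sigma^{1/2}+\sigma^2/z)\le z^{-2\eps}\sigma,\qquad g(u_k)=\frac{aS_{2z}}{2z}+O(z^{-1-2\eps}\sigma).$$
The first claim follows. By symmetry $\E[S_{2z}]=0$, so optional stopping gives
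$$\E[D]=\E\Big[\sum_{k<\tau}g(u_k)-\sum_{k<2z}g(u_k)\Big]=\frac{a\,\E[S_{2z}^2]}{2z}+O(z^{-1-\eps}\sigma^2).\qedhere$$
\end{proof}

\subsection{A local lower bound}
Extend $g$ to a $C^3$ function on a neighborhood of $[-1,1]$, with $|g|<1$. The probabilities $p_k(y)=\pp[S_k=y]$ satisfy
\begin{equation}\label{forward}
\begin{gathered}
p_{k+1}(y)=q_k^-(y)p_k(y-1)+q_k^+(y)p_k(y+1),\\
q_k^\pm(y)=\frac12\Big(1\mp g\Big(\frac{y\pm1}{k+2l}\Big)\Big).
\end{gathered}
\end{equation}

\begin{lem}\label{lower}
For every $K$ there is $c>0$ such that $\pp[F(z)=z']\ge c/\sigma_z$ whenever $z$ is large and $|z'-z|\le K\sigma_z$.
\end{lem}

\begin{proof}
The event occurs if $S_{z+z'-1}=z'-z+1$ and the next draw is $-1$. It is thus enough to show that $p_k(j)\ge c/\sigma_k$ when $j\equiv k$ modulo $2$ and $j=O(\sigma_k)$.

\smallskip\noindent$\bullet$ Suppose $a>1/2$. Run a Markov chain $Y$ backward in time from $Y_k=j$. Given $Y_{i+1}=y$, let $Y_i=y\pm1$ with probabilities proportional to $q_i^\pm(y)$. In the zone $|y|\le i^{(1+a)/2}$,
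$$q_i^+(y)+q_i^-(y)=1-\frac ai+O(i^{a-2}),\qquad \E[Y_i\mid Y_{i+1}=y]=y\Big(1-\frac ai+O(i^{a-2})\Big).$$
Hence $V_i=i^{-2a}Y_i^2$ satisfies there
$$\E[V_i\mid Y_{i+1}]\le(1+Ci^{a-2})V_{i+1}+i^{-2a}.$$
Both error terms are summable, and $V_k=O(1)$. The maximal inequality for nonnegative supermartingales gives $M$ and then $k_0$, independent of $k$, with the following property. With probability at least $1/2$, for all $k_0\le i\le k$ the chain stays in the zone and $V_i\le M$. Iterating \eqref{forward} and keeping only this event, we obtain
$$p_k(j)\ge ck^{-a}\min\{p_{k_0}(y):|y|\le k_0,\ y\equiv k_0\}\ge c'k^{-a}.$$

\smallskip\noindent$\bullet$ Suppose $a\le1/2$. Set $\bar S_i=j(i/k)^a$ and $k'=\lfloor k/2\rfloor$. We first claim that, for some $M$,
\begin{equation}\label{half}
\pp\big[|S_{k'}-\bar S_{k'}|\le M\sqrt k\big]\ge c\sqrt k/\sigma_k.
\end{equation}
For $a<1/2$ this follows from Chebyshev's inequality.

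For $a=1/2$, realize the $(i+1)$-th draw as the sign of $g(u_i)+U_{i+1}$, where the $U_i$ are independent and uniform on $[-1,1]$. This draw differs from the sign of $U_{i+1}$ with conditional probability $O(|u_i|)$. With $k_1=\lceil(\log k)^{10}\rceil$, write
$$\frac{S_{k'}}{\sqrt{k'}}=\frac{S_{k_1}}{\sqrt{k_1}}+\sum_{k_1<i\le k'}\frac{\operatorname{sign}(U_i)}{\sqrt i}+\mathcal E.$$
Here $\mathcal E$ is the sum of a martingale with variance at most $C\sum_{i\ge k_1}\E|u_i|/i$ and of a term with $L^1$ norm $O(k_1^{-1/2})$. So $\pp[|\mathcal E|>1]\le Ck_1^{-1/5}\le C(\log k)^{-2}$. The sum of signs is independent of $S_{k_1}$ and has variance equivalent to $\log k$. By the Berry--Esseen theorem, whose error here is $O(k_1^{-1/2})$, it falls with probability at least $c/\sqrt{\log k}$ in any unit interval at distance $O(\sqrt{\log k})$ from $0$. Since $\|S_{k_1}\|_2=o(\sqrt{k_1\log k})$, this proves \eqref{half}.

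Now fix a value of $S_{k'}$ as in \eqref{half}. Let $\pp'$ be the law under which the remaining draws are independent with means $m_i=\bar S_{i+1}-\bar S_i$, and put $y_i=S_i-\bar S_i$. For $M'$ large,
$$\pp'\Big[y_k=0,\ \max_{k'\le i\le k}|y_i|\le M'\sqrt k\Big]\ge c/\sqrt k.$$
Indeed, the local limit theorem for Bernoulli sums gives $\pp'[y_k=0]\ge2c/\sqrt k$. The paths that violate the constraint in one half of $[k',k]$ have weight at most $C(M'-M)^{-2}k^{-1/2}$, by Kolmogorov's inequality on that half and the local limit theorem on the other.

On the remaining paths, $g(u_i)-m_i=ay_i/i+O(k^{-5/4})$. The logarithm of their likelihood ratio $d\pp/d\pp'$ is then
$$a\sum_i\frac{y_i(y_{i+1}-y_i)}i+O(1)=\frac a2\sum_i\frac{y_{i+1}^2-y_i^2}i+O(1),$$
which is bounded, by summation by parts. Together with \eqref{half}, this gives $p_k(j)\ge c/\sigma_k$.
\end{proof}

\subsection{Several fixed points}

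\begin{lem}\label{rate}
If $f$ has several fixed points, then $u_k$ converges a.s.\ to a fixed point $u_\infty$ of $g$, and $\E[\sup_{j\ge k}|u_j-u_\infty|]\le Ck^{-\eps}$ for some $\eps>0$.
\end{lem}

\begin{proof}
Let $\bar g(u)=g(u)-u$. The stable and unstable zeros of $\bar g$ alternate, and the extreme ones are stable. Choose a smooth $G\ge0$ with a non-degenerate zero at each stable point, whose only other critical points are the unstable points. Then $-\bar gG'/G$ is nonnegative, and it is bounded away from $0$ outside any neighborhood of the unstable points. At these points $\bar g'>0$. So for a large $m\ge3$ and a small $\eta>0$, the function $w=G^{-m}$ satisfies $(\bar gw)'\ge2\eta w$.

We claim that, with $t=k+2l$ and $M$ large,
$$p_k(y)\le Mt^{-1-\eta}w(y/t).$$
It holds up to any fixed $k$ if $M$ is large enough. Assume it at a large rank $k$, and let $u=y/(t+1)$. If $u$ is within $t^{-1/3}$ of a stable point, the bound at rank $k+1$ exceeds $1$. Otherwise \eqref{forward} and Taylor's formula give
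\begin{align*}
p_{k+1}(y)&\le Mt^{-1-\eta}\Big(w(u)-\frac{w(u)+(\bar gw)'(u)}t+O(t^{-4/3})\,w(u)\Big)\\
&\le M(t+1)^{-1-\eta}w(u).
\end{align*}
This proves the claim.

With $\eps=\eta/(4m)$, the distance from $u_k$ to the stable points thus exceeds $k^{-\eps}$ with probability $O(k^{-\eta/2})$. Hence $\E|\bar g(u_k)|\le Ck^{-\eps}$. We conclude by summing the identity
$$u_{k+1}-u_k=\frac{\bar g(u_k)+N_{k+1}-N_k}{k+1+2l}$$
and using Doob's inequality.
\end{proof}

\section{Local time profiles}

\subsection{Two Markov chains}\label{chains}
We identify the edge $\{y,y+1\}$ with $y$. For a \emph{label} $\iota=(x,m,\pm)$, with $x\in\Z$ and $m\ge0$, let $T_\iota$ be the time at which the $(m+1)$-th jump across the edge $x$ in the direction $\pm$ is completed. Each $k\ge1$ equals $T_\iota$ for exactly one label, and $X_{T_\iota}\in\{x,x+1\}$ is determined by $\iota$.

The profile $Z_\iota(y)$ is the number of round trips completed across the edge $y$ at time $T_\iota$. Then $Z_\iota(x)\in\{m,m+1\}$ is determined by $\iota$, and
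\begin{equation}\label{area}
T_\iota=|X_{T_\iota}|+2\sum_yZ_\iota(y).
\end{equation}
The last departure from any site other than the current one points toward the current one. For $x\ge0$ this gives $Z_\iota(x-1)=F_x^-(m+1)$ and
\begin{align*}
Z_\iota(y)&=F_y^+(Z_\iota(y-1))&&\text{for }y>x,\\
Z_\iota(y-1)&=F_y^-(Z_\iota(y)+1_{\{y\ge0\}})&&\text{for }y<x.
\end{align*}
The case $x<0$ is symmetric. Read away from $x$, the profile therefore consists of two independent Markov chains. Their kernel is $\Pi_1(z,\cdot)$, the law of $F(z+1)$, between $x$ and the origin. It is $\Pi_0(z,\cdot)$, the law of $F(z)$, elsewhere.

We will see in Lemmas \ref{lyap} and \ref{track} that a $\Pi_0$-chain is a.s.\ absorbed at $0$. Such a chain bounds the numbers of outward jumps during the first $m$ excursions on one side of the origin, whether or not these excursions are completed. So all excursions are finite. Each urn has infinitely many draws of both signs, hence all the $T_\iota$ are finite.

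\subsection{Convergence of the profiles}
From now on, and until the end of section \ref{secsub}, $1/2$ is the only fixed point. Let $Q\ge0$ be a smooth increasing function which, for large $z$, equals
$$2(1-2a)z,\qquad 2z/\log z,\qquad(\gamma/\varsigma)^2(2z)^{1/\gamma},$$
according as $a<1/2$, $a=1/2$ or $a>1/2$. Then $Q(z)\sim4\gamma^2z^2/\sigma_{2z}^2$ and $Q(H)\sim R$.

\begin{lem}\label{lyap}
Let $\Delta Q$ be the increment of $Q(Z)$ in one step from $z$. As $z\to\infty$, $\E[\Delta Q]$ tends to $d$ under $\Pi_0$ and to $2-d$ under $\Pi_1$. Under both kernels,
$$\E[(\Delta Q)^2]\sim4Q(z),\qquad\|\Delta Q\|_q\le C_q(1+Q(z))^{1/2}.$$
Moreover:
\begin{itemize}
\item[(i)] a $\Pi_1$-chain with $Q(Z_0)=O(R)$ spends an expected time $O(R^{3/4})$ in any fixed finite set during its first $O(R)$ steps;
\item[(ii)] a $\Pi_0$-chain is a.s.\ absorbed. If $Q(Z_0)\le\eps R$, then the probability that $Q(Z)$ reaches $\delta R$, or that the chain survives $\delta R$ steps, is at most $C(\eps/\delta)^{1/4}+o(1)$, with $C$ independent of $\eps$ and $\delta$.
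\end{itemize}
\end{lem}

\begin{proof}
We have $zQ'/Q\to1/\gamma$ and $z^2Q''/Q\to(1-\gamma)/\gamma^2$. By Lemma \ref{step} and Taylor's formula, the drift under $\Pi_0$ tends to $2(a\gamma+1-\gamma)=d$. Under $\Pi_1$ one must add $\lim Q'=2-2d$. The other moments are obtained in the same way.

It follows that for $r\in(0,1)$ the drift of $Q^r$ is
$$rQ^{r-1}\big(\E[\Delta Q]-2(1-r)+o(1)\big).$$
Under $\Pi_1$ take $r=3/4$. This drift is positive for $z>z_0$, where $z_0$ is any large constant. So $Q(Z\vee z_0)^{3/4}$ is a submartingale, with drift at least $c$ on $[0,z_0]$. Since $\E[Q(Z_i)]\le Q(Z_0)+Ci$, we get (i).

Under $\Pi_0$ take $r=1/4$. The drift is at most $-cQ^{-3/4}$ for $z>z_0$. So the chain keeps returning to $[0,z_0]$, and each return gives it a fixed chance of absorption. Before the first entrance in $[0,z_0]$, the level $\delta R$ is reached with probability at most $(\eps/\delta)^{1/4}$. The expected time until one of these two events is at most $C\eps^{1/4}\delta^{3/4}R$. After the entrance, the maximum and the lifetime of the chain are tight. This gives (ii).
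\end{proof}

The \emph{discrete noise} is the two-sided process, vanishing at $y=0$, given for $y\geq 0$ by
$$W^n(y,u)=\frac1{\sqrt{2HR}}\sum_{0<x\le yR}N^x_{\lfloor2uH\rfloor}\qquad\text{or}\qquad B^n(y)=\frac{-1}{\sigma_{\lfloor H\rfloor}\sqrt R}\sum_{0<x\le yR}S^x_{\lfloor H\rfloor},$$
according as $a<1/2$ or $a\ge1/2$, and having increments of the same form for $y<0$. Here $u$ ranges over the positive rationals, and we interpolate linearly in $y$. By Donsker's theorem the discrete noise converges in law to the noise.

\begin{prop}\label{RK}
Suppose that $x/R\to\xi$ and $m/H\to h$. Jointly with the noise, $Z_\iota(\lfloor\,\cdot\,R\rfloor)/H$ converges in law to $\Lambda_{\xi,h}^\gamma$ for the uniform topology, the ends of its support converge to those of $\Lambda_{\xi,h}$, and $T_\iota/n$ converges to $A_{\xi,h}$. The convergence is joint for finitely many labels.
\end{prop}

\begin{proof}
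Read $Q(Z_\iota(\lfloor\,\cdot\,R\rfloor))/R$ away from $\xi$ in one direction. It is tight, with continuous limits, by the moment bounds of Lemma \ref{lyap}. Let $\Lambda$ be a limit point. By (i) it has drift $2-d$ between $\xi$ and $0$. Elsewhere it has drift $d$ until it hits $0$, and by (ii) it then stays at $0$. Its martingale part $M$ has bracket $4\int\Lambda$.

The increments of the noise in the direction of reading are martingales in the same filtration. Consider a step to the right from $z$, with $z\asymp H$ and $Q(z)\sim\Lambda R$. By Lemmas \ref{mom} and \ref{step}, the covariance of $\Delta Q$ with the increment of $W^n(\cdot,u)$, respectively of $B^n$, tends to
$$2\sqrt{1-2a}\int_0^{u\wedge\Lambda}(\Lambda/v)^a\,dv,\qquad\text{respectively}\qquad-2\sqrt\Lambda.$$
The steps with $z\le\eps H$ contribute little, by the Cauchy--Schwarz inequality. For steps to the left, $S$ is replaced by $-S$ in Lemma \ref{step}.

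Thus $M$ has the same covariations with the noise as the stochastic integral $M'$ of \eqref{sde}. Hence $\langle M,M'\rangle=\langle M'\rangle=\langle M\rangle$, and $M=M'$. By pathwise uniqueness, $\Lambda$ is the function $\Lambda_{\xi,h}$ of the noise. This identifies all joint limits. Finally, $Q$ is regularly varying with index $1/\gamma$, the ends of the support converge by (ii), and $T_\iota/n$ converges by \eqref{area}.
\end{proof}

Since the approximating labels are arbitrary, $A_{\xi,h}$ is continuous in probability, and we choose a measurable version. Let $\mu$ be the image of $d\xi\,dh$ under the map $(\xi,h)\mapsto(A_{\xi,h},\xi)$. The \emph{box} of size $K$ is the set of labels with $|x|\le KR$ and $m\le KH$. It contains $O(n)$ labels.

\begin{cor}\label{occ}
For fixed $t$, the labels of all jumps up to time $nt$ lie in the box of size $K$, with probability tending to $1$ as $n\to\infty$ and then $K\to\infty$. Jointly with the noise, $n^{-1}\sum_k\delta_{(k/n,X_k/R)}$ converges in law to $\mu$, weakly on bounded time intervals. In particular, the first marginal of $\mu$ is a.s.\ Lebesgue measure.
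\end{cor}

\begin{proof}
For $h$ large, $A_{0,h}>t$ with probability close to $1$. Profiles increase with time, so the first claim follows from Proposition \ref{RK} at $(0,h)$.

Let $\psi\geq 0$ be bounded and continuous, and vanish for large times. Since $n=2RH$, the sum $n^{-1}\sum\psi(T_\iota/n,X_{T_\iota}/R)$ over the box is a Riemann sum. By Proposition \ref{RK} and bounded convergence, its joint moments with bounded continuous functions of the noise converge to those of $\int_{-K}^K\int_0^K\psi(A_{\xi,h},\xi)\,dh\,d\xi$. The first claim lets us send $K$ to infinity.
\end{proof}

\section{A smoothing estimate}

Fix $0<\eta<K$ and $\delta>0$. Let $\kB=[\eta H,KH]\cap\Z$ and $L=\lfloor\delta R\rfloor$.

\begin{lem}\label{fourier}
Let $(Z_i)$ be a chain with kernel $\Pi\in\{\Pi_0,\Pi_1\}$, started in $\kB$. For $n$ large, $|\theta|\le\pi$ and any function $\phi$ with $|\phi|\le1$,
$$\Big|\E\big[e^{i\theta(Z_1+\dots+Z_L)}\phi(Z_L);\ Z_1,\dots,Z_L\in\kB\big]\Big|\le C\exp\Big(-c\min\big(R,(n|\theta|)^{2/3}\big)\Big).$$
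\end{lem}

\begin{proof}
Put $\sigma=\sigma_{\lfloor H\rfloor}$, so that $\sigma\asymp H/\sqrt R$ and $n\asymp\sigma R^{3/2}$. In the wider band $\kB'=[\eta H/2,2KH]$, the increments of $Z/\sigma$ have conditional mean $O(R^{-1/2})$, variance of order $1$ and bounded moments. Lemma \ref{lower} also applies there.

Let $\kK(z,z')=\Pi(z,z')e^{i\theta z'}$, acting as a contraction on $\ell^\infty(\kB)$, and let $j=\lfloor(|\theta|\sigma)^{-2/3}\rfloor$. We will find constants $j_0,\delta_0$ and $c$ such that
$$\|\kK^{2j}\|\le1-c\quad\text{if }j_0\le j\le\delta_0R,\qquad\|\kK^2\|\le1-c\quad\text{if }j<j_0.$$
This suffices, because $R/j\asymp(n|\theta|)^{2/3}$ in the first case, and $n|\theta|$ is bounded when $j>\delta_0R$.

\smallskip\noindent$\bullet$ For the first bound, we couple two copies of the chain so that they end at the same point with different areas. Start two independent copies $Z,Z'$ from $z\in\kB$. Let $D_i=(Z_i-Z_i')/\sigma$ and $\tau=\min\{i\ge j:D_i\le M\}$, where $M$ is a constant to be chosen. Let $E$ be the event that both copies stay in $\kB'$ up to time $\tau$, and that
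$$j<\tau<2j,\qquad\max_{i\le\tau}|D_i|\le10\sqrt j,\qquad j^{3/2}\le\sum_{i\le\tau}D_i\le2j^{3/2}.$$
If $j\to\infty$, $j/R\to0$ and $z/H$ converges, the martingale invariance principle shows that $D_{\lfloor jt\rfloor}/\sqrt j$ converges to a Brownian motion. Its variance lies in a fixed compact subset of $(0,\infty)$. So there is $p>0$, independent of $M$, such that $\pp[E]\ge2p$ once $j_0$ is large and $\delta_0$ is small in terms of $M$.

Next we control the overshoot. Let $\psi(D)=1/\max(D,M/2)$. If both copies are in $\kB'$ and $M<D\le10\sqrt j$, the drift of $\psi(D)$ is at least
$$cD^{-3}-CD^{-2}R^{-1/2}-CD^{-4}\ge cD^{-3}/2,$$
for $M$ large and $\delta_0$ small. As $\psi\le2/M$, the expected sum of $D_i^{-3}$, from time $j$ until these conditions fail, is at most $C/M$. A jump from $D$ to a negative value has probability at most $CD^{-3}$. Thus $\pp[E,\ D_\tau<0]\le C/M$, and we fix $M$ so that this is at most $p$.

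With probability at least $p$, the event $E$ therefore occurs with $0\le D_\tau\le M$. By Lemma \ref{lower}, the next steps can then be coupled so as to land at the same point with probability at least $c$. From there on we let the two copies move together. On the resulting event,
$$Z_{2j}=Z_{2j}',\qquad\frac12\le|\theta|\sum_{i\le2j}(Z_i-Z_i')\le2.$$
Let $Y=e^{i\theta(Z_1+\dots+Z_{2j})}\phi(Z_{2j})1_{\{Z_1,\dots,Z_{2j}\in\kB\}}$, and define $Y'$ likewise. On this event $|Y+Y'|\le2\cos(1/4)$, including when an indicator vanishes. Hence $|\kK^{2j}\phi(z)|=\frac12|\E[Y+Y']|\le1-c$.

\smallskip\noindent$\bullet$ If $j<j_0$, then $c/\sigma\le|\theta|\le\pi$. Let $I\subset\kB$ be an interval of $\lfloor\sigma\rfloor$ integers containing $z$. Then $|\sum_{z'\in I}e^{i\theta z'}|\le(1-c)|I|$. By Lemma \ref{lower}, $\Pi(z,z')\Pi(z',z'')\ge c/\sigma^2$ for $z',z''\in I$. Splitting off this uniform component gives $\sum_{z''}|\kK^2(z,z'')|\le1-c$.
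\end{proof}

\begin{prop}\label{smooth}
Let $\iota=(x,m,\pm)$, and let $I$ be an interval of $L$ sites containing none of $0$, $x$, $x+1$. Let $G$ be the event that $Z_\iota\in\kB$ on all edges meeting $I$. Let $\Theta$ be a function of the urns outside $I$, with $|\Theta|\le1$. Then for $k\equiv k'$ modulo $2$,
$$\big|\E[\Theta;\,G,\,T_\iota=k]-\E[\Theta;\,G,\,T_\iota=k']\big|\le C|k-k'|/n^2,$$
where $C$ does not depend on $\iota$, $I$ or $\Theta$.
\end{prop}

\begin{proof}
Condition on the urns outside $I$. The value with which the profile enters $I$ is then fixed, and across $I$ the profile makes $L$ steps $Z_1,\dots,Z_L$ of one of the two chains. By \eqref{area}, $(T_\iota-|X_{T_\iota}|)/2$ is the sum of $Z_1+\dots+Z_L$ and of an integer-valued function of $Z_L$. By Fourier inversion and Lemma \ref{fourier}, the difference is at most
$$C|k-k'|\int_0^\pi\theta\,\big(e^{-c(n\theta)^{2/3}}+e^{-cR}\big)\,d\theta\le C|k-k'|/n^2.\qedhere$$
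\end{proof}

\begin{proof}[Proof of Theorem \ref{thloc}]
Let $x/R\to\xi>0$ and $m/H\to h>0$. Apply Proposition \ref{smooth} with $\Theta=1$, $I=\{x+2,\dots,x+L+1\}$ and the band $[hH/2,2hH]$. By Proposition \ref{RK}, the measure $\pp[G,\,T_\iota/n\in\cdot\,]$ converges weakly to
$$\pp\big[h/2\le\Lambda_{\xi,h}^\gamma\le2h\text{ on }[\xi,\xi+\delta],\ A_{\xi,h}\in\cdot\,\big].$$
The Lipschitz bound shows that this limit has a continuous density $\rho^\delta_{\xi,h}$. It also shows that $\frac n2\pp[G,\,T_\iota=n]\to\rho_{\xi,h}^\delta(1)$, when $n$ has the parity of $T_\iota$. As $\delta\downarrow0$, the functions $\rho_{\xi,h}^\delta$ increase to a density $\rho_{\xi,h}$ of $A_{\xi,h}$. Therefore
$$\liminf\tfrac n2\,\pp[T_\iota=n]\ge\rho_{\xi,h}(1).$$
The case $\xi<0$ is symmetric.

By construction, $\rho_{r\xi,r^\gamma h}(r^{1+\gamma}t)=r^{-1-\gamma}\rho_{\xi,h}(t)$ at every point. So $\iint\rho_{\xi,h}(t)\,d\xi\,dh$ does not depend on $t>0$. Its integral over $[0,1]$ is $\E[\mu([0,1]\times\R)]=1$, by Corollary \ref{occ}. Thus $\varphi_a(\xi)=\int_0^\infty\rho_{\xi,h}(1)\,dh$ is a probability density. The change of variables $(\xi,h)=(ry,r^\gamma)$ gives the announced formula.

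Let $f_n$ be the probability density equal to $\frac R2\pp[X_n=x]$ on $[(x-1)/R,(x+1)/R)$, for $x\equiv n$. We have
$$\pp[X_n=x]=\sum_m\big(\pp[T_{(x-1,m,+)}=n]+\pp[T_{(x,m,-)}=n]\big).$$
Since $n=2RH$, Fatou's lemma gives $\liminf f_n\ge\varphi_a$ a.e. By dominated convergence, $\|f_n-\varphi_a\|_1=2\int(\varphi_a-f_n)_+\to0$.
\end{proof}

\section{The diffusive case}

\begin{proof}[Proof of Theorem \ref{thdiff}]
Here $H\asymp R\asymp\sqrt n$. It is enough to prove tightness with continuous limits. Indeed, by Corollary \ref{occ}, any limit point $\kX$ has space-time occupation measure $\mu$, and this determines it. By Proposition \ref{RK} it satisfies $\kX(A_{\xi,h})=\xi$. Conversely, by Fubini's theorem, the graph of any continuous process with this property carries $\mu$. Since the first marginal of $\mu$ is Lebesgue measure, this gives uniqueness.

Fix a time horizon $nt$ and $\delta>0$. Cut each half-line into blocks of length $\lfloor\delta R\rfloor$, starting from the origin. For $K$ large and then $\eta$ small, the following hold with probability close to $1$ for all large $n$.
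\begin{itemize}
\item[(a)] Up to time $nt$, the walk stays in $[-KR,KR]$ and crosses no edge more than $KH$ times.
\item[(b)] For each block meeting $[-KR,KR]$, at least $\eta n$ steps separate the first visits to its two ends. At the second of these times, the block contains an interval of length $\eta R$ such that every edge meeting it has been crossed at least $\eta H$ times.
\item[(c)] For $|x|\le KR$ and $\eta H/2\le k\le2KH$, we have $|u_k^x|\le R^{-2/5}$.
\end{itemize}
Here (a) follows from Corollary \ref{occ}, (b) from Proposition \ref{RK} with $h=0$, and (c) from Lemma \ref{mom}.

We adapt the classical martingale of edge-reinforced walks on $\Z$ \cite{Da}. Before a given step, let $e_+$ and $e_-$ be the numbers of crossings of the edges to the right and to the left of the walk, and let $u$ be the state of the urn at its position. Call the step regular if $e_\pm\in[\eta H,KH]$ and $|u|\le R^{-2/5}$. Let $Y$ be the process that increases by $(e_+/H)^{-a}$ at a regular step to the right, decreases by $(e_-/H)^{-a}$ at a regular step to the left, and does not move otherwise. At a regular step,
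$$\frac{1+g(u)}{1-g(u)}=\Big(\frac{1+u}{1-u}\Big)^a\big(1+O(|u|^3)\big)=\Big(\frac{e_+}{e_-}\Big)^a\big(1+O(1/R)\big).$$
So $Y$ has bounded increments with conditional mean $O(1/R)$. Hence $Y_{\lfloor n\cdot\rfloor}/R$ is tight with continuous limits.

Suppose that, during $[k,k']$, the walk goes from one end to the other of an interval provided by (b), after that interval has been formed and without leaving it. All these steps are regular. Each edge is crossed an odd number of times, in alternating directions, and the weights of successive crossings differ by $O(1/R)$. Therefore
$$|Y_{k'}-Y_k|\ge cR-C(k'-k)/R.$$
By the tightness of $Y$, for $\eps\in(0,\eta)$ small, all such passages last at least $\eps n$ with probability close to $1$.

Consider finally a passage across two adjacent blocks on the same side of the origin. If the inner block had already been crossed when the passage began, the passage crosses its interval. If not, the outer block was unvisited, and the first part of (b) applies. Either way the passage lasts at least $\eps n$. So the walk moves by at most $6\delta R$ in any shorter time, which proves tightness.
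\end{proof}

\section{The subdiffusive case}\label{secsub}

Here $1/2\le a<1$.

\begin{lem}\label{lakes}
Almost surely, distinct lakes have distinct volumes, and $\mu(dt,dy)=dt\,\pi_t(dy)$. For each fixed $t>0$, a.s.\ there is a lake of volume $t$, and $\eps^{-1}\int_t^{t+\eps}\pi_r\,dr\to\pi_t$ weakly as $\eps\to0$.
\end{lem}

\begin{proof}
Two distinct lakes are nested or disjoint. If they are nested, the larger one has the larger profile. Suppose that they are disjoint. The local maxima of $B$ have distinct values and $0$ is not one of them, so $B$ has a unique highest point $y_0\ne0$ between the two lakes. Consider the lake that $y_0$ separates from the origin. By the definition of profiles, its profile dominates that of the other lake, and the latter vanishes beyond $y_0$. In both cases the profiles are ordered and different, so the volumes differ.

In the coordinates $(\xi,\lambda)$,
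$$d\xi\,dh=\frac{(\lambda-B(\xi))^{a/(1-a)}}{1-a}\,d\xi\,d\lambda.$$
So $\mu$ is a mixture, over the lakes, of the measures $\delta_t\otimes\pi_t$, where $t$ is the volume of the lake. Its first marginal is Lebesgue measure. Hence almost every $t$ is a volume, and $\mu=dt\,\pi_t$. The last two assertions hold for almost every $t$, by Lebesgue's differentiation theorem. By scaling they hold for every fixed $t$.
\end{proof}

The next lemma lets us replace a fixed time by a time average, even in the presence of an arbitrary function of the earlier path. The point is that the walk floods new ground between any two macroscopic times, and Proposition \ref{smooth} can be applied there.

\begin{lem}\label{shift}
Let $0\le t'<t$ and $k_0=\lfloor nt\rfloor$. Let $\Xi_n$ be a function of $(X_k,k\le nt')$, let $\phi$ be a continuous function of the noise, and let $\psi$ be a Lipschitz function on $\R$, all bounded by $1$. Set $e_k=\E[\Xi_n\,\phi(B^n)\,\psi(X_k/R)]$. Then
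$$\lim_{\eps\to0}\limsup_{n\to\infty}\max_{k_0\le k\le k_0+\eps n}|e_k-e_{k_0}|=0.$$
\end{lem}

\begin{proof}
Take rational numbers $\xi$, $0<h_1<h_2$ and $\eta>0$, and a compact interval $J\not\ni0$ with distinct rational ends. Let $\Omega$ be the event that
$$t'<A_{\xi,h_1},\quad A_{\xi,h_2}<t,\quad J\cap\operatorname{supp}\Lambda_{\xi,h_1}=\emptyset,\quad\min_J\Lambda_{\xi,h_2}^\gamma>\eta.$$
Almost surely, one of these countably many events occurs. Indeed, uncountably many lakes have their volume in $(t',t)$, so two of them contain the same rational $\xi$. The lakes between these two also have their volume in $(t',t)$, and their outer shore moves strictly outward as the level rises.

We can therefore find finitely many such events $\Omega_i$, and continuous functions $\chi_i$ with values in $[0,1]$, for which
$$\E\Big|1-\sum_i\chi_i(B)\Big|+\sum_i\E[\chi_i(B);\Omega_i^c]$$
is as small as we wish. So fix one pair $(\Omega,\chi)$, and replace $\phi$ by $\tilde\phi=\phi\chi$ in $e_k$. It suffices to show that the double limit is then at most $2\E[\chi(B);\Omega^c]$. Since $\psi$ is Lipschitz, we may assume that $k\equiv k_0$ modulo $2$.

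Let $E_n$ be the event on which the following hold: no site of $RJ$ is visited by time $nt'$; the labels of all jumps up to time $2nt$ are in the box of size $K$; and at all times in $[k_0,2nt]$ the profile lies in $[\eta H,KH]$ on $RJ$. By Proposition \ref{RK} and Corollary \ref{occ},
$$\lim_{K\to\infty}\limsup_{n\to\infty}\E[\chi(B^n);E_n^c]\le\E[\chi(B);\Omega^c].$$

Choose two well separated intervals of $\lfloor\delta R\rfloor$ sites in the interior of $RJ$. For a label $\iota=(x,m,\pm)$, let $I$ be one of them that avoids $x$ and $x+1$, and let $G_\iota$ be the event of Proposition \ref{smooth}. Let $B^{n,I}$ be obtained from $B^n$ by setting to zero the increments that come from $I$. Put
$$\Theta_\iota=\Xi_n\,1_{\{I\text{ is not visited by time }nt'\}}\,\tilde\phi(B^{n,I})\,\psi(X_{T_\iota}/R).$$
This is a function of the urns outside $I$. Let $e_k'=\sum_\iota\E[\Theta_\iota;\,G_\iota,\,T_\iota=k]$, the sum being over the box. The box has $O(n)$ labels, so Proposition \ref{smooth} gives
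$$|e_k'-e_{k_0}'|\le C_{K,\delta}\,|k-k_0|/n.$$
On the other hand, for $k\in[k_0,2nt]$,
$$|e_k-e_k'|\le\E[\chi(B^n);E_n^c]+\E\big[\max_I|\tilde\phi(B^n)-\tilde\phi(B^{n,I})|\big].$$
The last term tends to $0$ as $n\to\infty$ and then $\delta\to0$. We conclude by letting $n\to\infty$, $\eps\to0$, $\delta\to0$ and $K\to\infty$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsub}]
Let $\phi$ be bounded and continuous, and let the $\psi_i$ be bounded and Lipschitz. We prove by induction on $p$ that
$$\E\Big[\phi(B^n)\prod_{i\le p}\psi_i(X_{\lfloor nt_i\rfloor}/R)\Big]\longrightarrow\E\Big[\phi(B)\prod_{i\le p}\pi_{t_i}(\psi_i)\Big].$$
For $p=0$ this is Donsker's theorem. For $p\ge1$, apply Lemma \ref{shift} with $t=t_p$ and $t'=t_{p-1}$, where $t_0=0$. Up to a small error, it replaces the last factor by its average over the times in $[nt_p,n(t_p+\eps)]$.

Choose a bounded continuous $\phi'$ such that $\phi'(B)$ is close to $\pi_{t_p}(\psi_p)$ in $L^1$. By Corollary \ref{occ} and Lemma \ref{lakes}, the time average is close to $\phi'(B^n)$ in $L^1$, for $\eps$ small and $n$ large. The induction hypothesis, applied to $\phi\phi'$, gives the result.

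In the limit, the positions at times $t$ and $t+\eps$ are within $\delta$ of each other with probability at most $\E[\sup_y\pi_t([y-\delta,y+\delta])]$. This bound does not depend on $\eps$ and tends to $0$ with $\delta$. So the paths have no right-continuous limit point.
\end{proof}

\section{The case with several fixed points}

The largest fixed point of $g$ is positive and stable. An urn converges to each stable fixed point with positive probability (\cite{HLS}, see \cite[Theorem 3.1]{RS}). So $\omega$ is bounded and symmetric, and $s>0$. Define a potential on the edges by $V(0)=0$ and $V(y)-V(y-1)=-\omega_y$, where $\omega_y$ comes from the urn at $y$. In this section $R=(\log n/s)^2$, so that $V(\lfloor\,\cdot\,R\rfloor)/\log n$ converges in law to $B$.

\begin{lem}\label{track}
Read a profile $Z_\iota$ away from its starting edge, in one direction. Consider the total variation of $\log(1+Z_\iota)+V$ between any given edge and the next zero of $Z_\iota$. Each of its moments is bounded by a constant that depends neither on the label nor on the edge. In particular, a $\Pi_0$-chain is a.s.\ absorbed.
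\end{lem}

\begin{proof}
Consider one step from $z$, to the right say, under either kernel. Let $\Delta$ be the increment of $\log(1+Z)$. As $f$ is bounded away from $0$ and $1$, the variable $F(z)$ lies stochastically between two negative binomial variables. This gives $\E[e^{|\Delta|}]\le C$.

By Lemma \ref{rate}, $|\Delta-\omega|\le Cz^{-\eps/2}$ outside an event of probability $O(z^{-\eps/2})$. So, with $\eta=\min(\eps/4,1/2)$ and $\psi(z)=(1+z)^{-\eta}$,
$$\E|\Delta-\omega|^q\le C_q\psi(z)\qquad\text{for all }q\ge1.$$
Moreover $\E[e^{-\eta\Delta}]\to\E[e^{-\eta\omega}]>1$ as $z\to\infty$. Hence the drift of $\psi(Z)$ is at least $c\psi(z)$ outside a finite set. The expected number of visits to that set before the next zero is bounded, and $\psi\le1$. It follows that $\Sigma=\sum\psi(Z_i)$, summed up to the next zero, has an expectation bounded uniformly in the starting point. By the Markov property, $\E[\Sigma^q]\le q!\,C^q$.

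For nonnegative adapted variables $v_i$, the Burkholder--Rosenthal inequality states that
$$\E\Big[\Big(\sum v_i\Big)^q\Big]\le C_q\,\E\Big[\Big(\sum\E[v_i\mid\mathcal F_{i-1}]\Big)^q\Big]+C_q\sum\E[v_i^q].$$
With $v_i=|\Delta_i-\omega_i|$, stopped at the next zero, this proves the first claim. The second follows because $V$ is unbounded above while $\log(1+Z)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsinai}]
Let $k_0=\lceil(\log n)^{C_0}\rceil$ with $C_0$ large. For fixed $K$, Lemma \ref{rate} shows that, with probability tending to $1$,
\begin{equation}\label{frozen}
|u_j^y-u_\infty^y|\le(\log n)^{-4}\qquad\text{for all }|y|\le KR\text{ and }j\ge k_0.
\end{equation}
Let $\mathcal G$ be the $\sigma$-field generated by the first $k_0$ draws of every urn. Put $p_y=(1+g(u_{k_0}^y))/2$, and let $\hat V$ be the potential with increments $-\log(p_y/(1-p_y))$. It is $\mathcal G$-measurable, and on the event \eqref{frozen} we have $\hat V-V=o(1)$ on $[-KR,KR]$.

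Let $b$ be the $(\log n)$-minimum of $\hat V$ next to the origin, defined like $\beta_1$, with ties broken by a fixed rule. We show that $(X_n-b)/R\to0$ in probability. Applied at the times $\lfloor n^t\rfloor$, this gives the theorem, by Donsker's theorem.

\smallskip\noindent$\bullet$ \emph{The valley.} By symmetry, assume $b>0$. Set $\bar V=(\hat V-\hat V(b))/\log n$ and $U=[b-\delta R,b+\delta R]$. Take $\delta$ small, and then $\eta$ small and $K$ large. With probability close to $1$, there are an edge $y_0<0$ and an interval $J\supset U$, both in $[-KR,KR]$, such that:
\begin{itemize}
\item[(a)] $\bar V(y_0)\ge\max_{[0,b]}\bar V+\eta$, and $\bar V(y')-\bar V(y)\le1-\eta$ for $y_0\le y\le y'\le b$;
\item[(b)] $\bar V\ge0$ on $J$, $\bar V\ge1+\eta$ at both ends of $J$, and $\bar V\le1/2$ on $U$;
\item[(c)] for $y\in J$ with $y\ge b$,
$$\bar V(y)+\Big(\max_{[b,b+\delta R]}\bar V-\max_{[b,y]}\bar V\Big)_+\ge4\eta,$$
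and symmetrically for $y\le b$.
\end{itemize}
These properties are inherited from Brownian motion. In (a), $y_0$ corresponds to the $1$-maximum next to the origin. In (c), the limiting function of $y$ is continuous and positive, since the minimum on $J$ is unique. Note that (c) gives $\bar V\ge4\eta$ on $J\setminus U$. Let $J_0$ be the interval around $b$ that ends, on each side, at the first edge where $\bar V\ge1-2\eta$. Then $U\subset J_0\subset J$.

\smallskip\noindent$\bullet$ \emph{Two profiles.} Consider the labels $(x,m,+)$ with $|x|\le KR$ and $m\in\{\lfloor n^{1-\eta}\rfloor,n\}$. By Lemma \ref{track} and a union bound, the following holds with probability tending to $1$. For all these labels, $\log(1+Z)+\hat V$ varies by $o(\log n)$ on every subinterval of $[-KR,KR]$ in whose interior $Z$ has no zero.

Take first $x=b$ and $m=\lfloor n^{1-\eta}\rfloor$, and call $T_1$ the corresponding time. Up to the first zero on each side of $b$,
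$$1+Z(y)=n^{1-\eta-\bar V(y)+o(1)}.$$
So these zeros lie in $J\setminus J_0$. Further left, the profile can restart only from a zero $y'\in[0,b]$, and it then equals $n^{\bar V(y')-\bar V(y)+o(1)}$ until its next zero. By (a), it is absorbed before $y_0$ and never exceeds $n^{1-\eta+o(1)}$. Thus $T_1<n$, and at time $T_1$ every urn of $J_0$ has been drawn more than $k_0$ times.

Take next $m=n$, which gives a time $T_2>n$. Now $1+Z(y)=n^{1-\bar V(y)+o(1)}$ up to the first zeros, which again lie in $J$. The walk cannot cross them during $[T_1,T_2]$. By (c), it makes at most $n^{1-3\eta}$ steps outside $U$ during $[T_1,n]$.

\smallskip\noindent$\bullet$ \emph{The fixed time $n$.} Cut the path into excursions at the crossings of the edge $b$. Consider an excursion, to the right say, that starts at a given time at which all urns of $J_0$ have been drawn $k_0$ times. Given $\mathcal G$ and the past, realize the later draws with independent uniform variables.

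Use the same variables to run an excursion of the Markov chain on $J_0$ that steps outward from $y$ with probability $p_y+C(\log n)^{-4}$. On the event \eqref{frozen}, the recursion of section \ref{chains} shows that this Markov excursion crosses each edge of $J_0$ at least as often as the excursion of the walk. The potential of the Markov chain is $\hat V+o(1)$, up to an additive constant.

Let $\zeta(y)$ be the number of its outward crossings of the edge $y$. Put $r(y)=\sum_{b\le z\le y}n^{\bar V(z)}$, and let $y_*$ be the last edge of $U$. The hitting probabilities and the Green function of a birth and death chain give
$$\pp[\zeta(y)>0]\le\frac C{r(y)},\qquad\E[\zeta(y);\,\zeta(y_*)>0]\le Cn^{-\bar V(y)}\min\Big(1,\frac{r(y)}{r(y_*)}\Big).$$
For the second bound with $y\le y_*$, count separately the crossings made before and after the first crossing of $y_*$. Let $\ell$ be the duration of the Markov excursion. By (c) and the definition of $J_0$,
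\begin{equation}\label{exc}
\E[\ell;\,\zeta(y_*)>0]\le n^{-3\eta},\qquad\pp[\text{it crosses the last edge of }J_0]\le Cn^{2\eta-1}.
\end{equation}
Excursions to the left are treated symmetrically.

Suppose now that $|X_n-b|>\delta R+1$. The excursion in progress started at some time $n-j\ge T_1$, with $j\ge1$, and it has crossed the last edge of $U$. There are two cases.

If at least $j/2$ of its first $j$ steps are in $J_0$, then $\ell\ge j/2$. By \eqref{exc} and Markov's inequality, this case has probability at most $\sum_{j\le n}2n^{-3\eta}/j$, which tends to $0$.

Otherwise it has made at least $j/2$ steps outside $U$, so $j\le2n^{1-3\eta}$, and it has crossed the last edge of $J_0$. By \eqref{exc}, this case has probability at most $Cn^{-\eta}$. This completes the proof.
\end{proof}

\section{Some examples}

Take first $f(\alpha)=\frac12+a(\alpha-\frac12)$ with $|a|<1$. For $a\ge0$, the walk follows the linear reinforcement rule with probability $a$, and tosses a fair coin otherwise. It is diffusive exactly when the coin is used more than half of the time. For $a>1/2$, the recursion \eqref{rec} can be solved explicitly, and
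$$\varsigma^2=\frac{\Gamma(2l+1)}{(2a-1)\,\Gamma(2l+2a)}.$$
So any positive proportion $1-a$ of fair tosses turns the logarithmic displacement of the linearly reinforced walk into a polynomial one.

Take next $f(\alpha)=\frac12\big(1+\tanh(\theta(2\alpha-1))\big)$, for which $a=\theta$. There is one fixed point when $\theta<1$, and there are three when $\theta>1$. As $\theta$ increases, this single family goes through the four regimes:
$$\sqrt n,\qquad\sqrt{n/\log n},\qquad n^{(2-2\theta)/(3-2\theta)},\qquad(\log n)^2,$$
for $\theta<1/2$, $\theta=1/2$, $1/2<\theta<1$ and $\theta>1$ respectively. At $\theta=1$ the fixed point is degenerate, and our results do not apply. Nor do they cover asymmetric rules or unbalanced initial urns.

\end{document}
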